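\documentclass[11pt]{amsart}

\usepackage{mathrsfs,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
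\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof in the Jordan block case]
{A short proof of the \'Swiderski--Trojan theorems on orthogonal polynomials in the Jordan block case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Orthogonal polynomials, Jost solution, Tur\'an determinants, Christoffel--Darboux kernel}
\subjclass[2020]{Primary 42C05; Secondary 47B36}

\begin{document}

\begin{abstract}
	\'Swiderski and Trojan described the orthogonality measure, the Tur\'an determinants, the asymptotics and the
	Christoffel--Darboux kernel of orthogonal polynomials with periodically modulated recurrence coefficients whose
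	transfer matrices tend to a Jordan block. We deduce all four of their main theorems from a single solution of the
	recurrence, given by an explicit series. The proof is self-contained and needs no approximation of the measure,
	no subordinacy theory and no estimates of oscillatory sums. It also shows that their assumption
	$a_{n+N} - a_n \to 0$ is superfluous.
\end{abstract}

\maketitle

\section{Introduction}
Let $(a_n : n \in \NN_0)$ and $(b_n : n \in \NN_0)$ be \emph{Jacobi parameters}, that is, sequences of positive and real
numbers, respectively. They determine polynomials $(p_n : n \in \NN_0)$ through $p_{-1} = 0$, $p_0 = 1$ and
\[
	x p_n(x) = a_n p_{n+1}(x) + b_n p_n(x) + a_{n-1} p_{n-1}(x), \qquad n \geq 0,
\]
where $a_{-1} = 1$. These polynomials are orthonormal with respect to a probability measure $\mu$, which is unique under
the hypotheses below. The aim is to read off from the Jacobi parameters the properties of $\mu$, of $p_n$, and of
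\[
	\scrD_n(x) = p_n(x) p_{n+N-1}(x) - p_{n-1}(x) p_{n+N}(x),
	\qquad
	K_n(x, y) = \sum_{j=0}^n p_j(x) p_j(y),
\]
the \emph{$N$-shifted Tur\'an determinant} and the \emph{Christoffel--Darboux kernel}.

Fix $N \in \NN$. Following Janas and Naboko \cite{JN}, the Jacobi parameters are called \emph{$N$-periodically modulated} if
\[
	\lim_{n \to \infty} a_n = \infty, \qquad
	\lim_{n \to \infty} \bigg| \frac{a_{n-1}}{a_n} - \frac{\alpha_{n-1}}{\alpha_n} \bigg| = 0, \qquad
	\lim_{n \to \infty} \bigg| \frac{b_n}{a_n} - \frac{\beta_n}{\alpha_n} \bigg| = 0
\]
for some $N$-periodic sequences $(\alpha_n : n \in \ZZ)$ of positive numbers and $(\beta_n : n \in \ZZ)$ of real numbers. Set
\[
	\frakB_n(x) =
	\begin{pmatrix} 0 & 1 \\ -\frac{\alpha_{n-1}}{\alpha_n} & \frac{x - \beta_n}{\alpha_n} \end{pmatrix},
	\qquad
	\frakX_n(x) = \frakB_{n+N-1}(x) \cdots \frakB_{n+1}(x) \frakB_n(x).
\]
The matrix $\frakX_0(0)$ has determinant $1$ and governs the nature of $\mu$. For regular enough parameters, $\mu$ is
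absolutely continuous if $|\tr \frakX_0(0)| < 2$ and discrete if $|\tr \frakX_0(0)| > 2$. This article concerns the
\emph{Jordan block case}, in which $\frakX_0(0)$ is not diagonalizable. Equivalently, $\tr \frakX_0(0) = 2\varepsilon$ with
$\varepsilon \in \{-1, 1\}$, and $\frakX_0(0) \neq \varepsilon \Id$.

We write $(x_n) \in \calD_1^N$ if $\sum_n |x_{n+N} - x_n| < \infty$. The regularity assumption is
\begin{equation}
	\label{eq:reg}
	(\hat{s}_n), \ (\hat{r}_n), \ \bigg(\frac{1}{\sqrt{a_n}}\bigg) \in \calD_1^N,
	\qquad\text{where}\quad
	\hat{s}_n = \frac{\alpha_{n-1}}{\alpha_n} a_n - a_{n-1}, \quad
	\hat{r}_n = \frac{\beta_n}{\alpha_n} a_n - b_n.
\end{equation}
It provides $N$-periodic sequences $(s_n)$ and $(r_n)$ with $\hat{s}_n - s_n \to 0$ and $\hat{r}_n - r_n \to 0$. Define
\begin{equation}
	\label{eq:tau}
	\tau(x) = \sum_{k=0}^{N-1} \bigg( \frac{s_k}{\alpha_{k-1}} \Big(1 - \varepsilon [\frakX_k(0)]_{1,1}\Big)
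	- \frac{x + r_k}{\alpha_{k-1}} \varepsilon [\frakX_k(0)]_{2,1} \bigg),
\end{equation}
and
\[
	\Lambda_+ = \{x \in \RR : \tau(x) > 0\}, \qquad \Lambda_- = \{x \in \RR : \tau(x) < 0\}.
\]
We give a new proof of the following four results, which are the main theorems of \'Swiderski and Trojan \cite{ST}.

\begin{maintheorem}
	\label{thm:A}
	Let $(a_n)$ and $(b_n)$ be $N$-periodically modulated Jacobi parameters satisfying \eqref{eq:reg}, and suppose that
	$\frakX_0(0)$ is not diagonalizable. Then $\tau$ has degree $1$, and $\supp \mu$ has no accumulation point in
	$\Lambda_+$. In particular, $\mu$ is purely discrete on $\Lambda_+$.
\end{maintheorem}

\begin{maintheorem}
	\label{thm:B}
	Under the hypotheses of Theorem~\ref{thm:A}, the measure $\mu$ is purely absolutely continuous on $\Lambda_-$ with a
	continuous positive density $\mu'$. For each $i \in \{0, 1, \ldots, N-1\}$,
	\[
		\lim_{\substack{n \to \infty \\ n \equiv i \bmod N}} a_{n+N-1}^{3/2} |\scrD_n(x)|
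		= \frac{\sqrt{\alpha_{i-1} |\tau(x)|}}{\pi \mu'(x)}
	\]
	locally uniformly on $\Lambda_-$.
\end{maintheorem}

\begin{maintheorem}
	\label{thm:C}
	Assume the hypotheses of Theorem~\ref{thm:A}. Let $i \in \{0, 1, \ldots, N-1\}$ and let $K \subset \Lambda_-$ be compact.
	There are $j_0 \geq 1$ and a continuous function $\chi : K \to \RR$ such that, as $j \to \infty$,
	\[
		\sqrt[4]{a_{(j+1)N+i-1}} \, p_{jN+i}(x)
		=
		\sqrt{\frac{\big| [\frakX_i(0)]_{2,1} \big|}{\pi \mu'(x) \sqrt{\alpha_{i-1} |\tau(x)|}}}
		\sin\Big( \sum_{k=j_0}^{j-1} \theta_k(x) + \chi(x) \Big) + o_K(1),
	\]
	where $\theta_k : K \to (0, \pi)$ are the continuous functions given by \eqref{eq:theta}.
\end{maintheorem}

\begin{maintheorem}
	\label{thm:D}
	Assume the hypotheses of Theorem~\ref{thm:A}, and set
	\[
		\rho_n = \sum_{k=0}^n \sqrt{\frac{\alpha_k}{a_k}}, \qquad
		\upsilon(x) = \frac{|\tr \frakX_0'(0)|}{2 \pi N \sqrt{|\tau(x)|}}.
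	\]
	Then
	\begin{equation}
		\label{eq:univ}
		\lim_{n \to \infty} \frac{1}{\rho_n} K_n\Big(x + \frac{u}{\rho_n}, x + \frac{v}{\rho_n}\Big)
		= \frac{\upsilon(x)}{\mu'(x)} \sinc\big((u - v) \pi \upsilon(x)\big)
	\end{equation}
	locally uniformly in $(x, u, v) \in \Lambda_- \times \CC^2$.
\end{maintheorem}

These statements are slightly stronger than those of \cite{ST}. There $u$ and $v$ are real, and the conclusions of
Theorems~\ref{thm:B}--\ref{thm:D} that involve $\mu$ require $a_{n+N} - a_n \to 0$. That condition excludes the Laguerre
polynomials, for which $\tau(x) = -x$.

Let us compare the argument with earlier ones. In \cite{ST} each theorem has its own method. Theorem~\ref{thm:A} comes from
the Levinson-type theorem of \cite{STess} and an argument of Silva \cite{Silva}. The density in Theorem~\ref{thm:B} and the
amplitude in Theorem~\ref{thm:C} are identified by two limiting procedures with eventually periodic Jacobi parameters.
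Theorem~\ref{thm:D} is obtained by summing products of sines, which requires two derivatives of the phases and an averaging
theorem. The sequel \cite{ST2} treats a larger class of parameters by subordinacy theory. It proves convergence of the
Tur\'an determinants and of the kernel on the diagonal, and asks whether the former limit can be related to $\mu'$.
Theorem~\ref{thm:B} answers this for the class \eqref{eq:reg}. Asymptotics off the real axis, through a holomorphic
Levinson-type theorem, are obtained in \cite{STzeros}. Finally, Eichinger, Luki\'c and Simanek \cite{ELS} derive the sine
kernel at the scale $K_n(x,x)$ from boundary values of the Weyl function, using canonical systems. That route to
\eqref{eq:univ} still needs the boundary values and the asymptotics of $K_n(x,x)$ as input.

The proof below has three steps. First, a diagonal rescaling, independent of the spectral parameter, brings the $N$-step
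transfer matrix to the form $\Id + h_j R_j$ with determinant $1$, where $h_j \to 0$ and $(R_j)$ has bounded variation.
Second, a telescoping series gives a solution of the recurrence which is square summable off $\Lambda_-$ and continuous up to
$\Lambda_-$. This yields the Weyl function, hence Theorem~\ref{thm:A} and the density. Third, one Wronskian identity gives
the asymptotic formula \eqref{eq:key} for the rescaled vector $(p_{n-1}, p_n)^t$, including its amplitude.
Theorem~\ref{thm:C} is one coordinate of that formula. The Tur\'an determinant and the Christoffel--Darboux kernel are
$2 \times 2$ determinants of two such vectors, so Theorems~\ref{thm:B} and \ref{thm:D} follow by substitution.

The individual devices are known. Recovering a spectral density from a Jost solution is classical. In the Jordan block case
with $N = 1$ and power-like coefficients, such solutions were constructed for complex parameters by Naboko and Simonov
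\cite{NS}, using Kooman's method \cite{Kooman}, and by Yafaev \cite{Yafaev}, using an explicit Ansatz and a Volterra
equation. These two papers are the closest to ours in strategy. Our rescaling is a shearing transformation, see \cite{Wasow},
and replaces the shifted conjugation of \cite{ST}. The series is a simple instance of the discrete Levinson theorem
\cite{BL}; for diagonalization at complex energies in the bounded case see \cite{LL}. The phase of a Jost solution is used
to study local spacings in \cite{LS}, and normal families are used for kernels in \cite{Lubinsky, ALS}. The contribution of
this article is a way of combining these ideas that covers every period under \eqref{eq:reg} alone and gives the four
theorems together. Apart from elementary complex analysis, we use only the textbook facts in Section~\ref{sec:jacobi}.

The article is arranged as follows. Section~\ref{sec:prelim} contains the preliminaries. The three steps are carried out in
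Sections~\ref{sec:rescale}, \ref{sec:jost} and \ref{sec:measure}, the last of which proves Theorem~\ref{thm:A}.
Theorems~\ref{thm:B} and \ref{thm:C} are proved in Section~\ref{sec:turan}, and Theorem~\ref{thm:D} in
Section~\ref{sec:kernel}. Section~\ref{sec:pert}, which is not needed for the main theorems, covers the $\ell^1$-type
perturbations considered in \cite{ST}.

\subsection*{Notation}
We put $\NN = \{1, 2, \ldots\}$, $\NN_0 = \NN \cup \{0\}$, and $\sinc t = (\sin t)/t$ with $\sinc 0 = 1$. The imaginary unit is
$\ui$, and roots and logarithms are principal. A $2 \times 2$ matrix $X$ has entries $[X]_{k,l}$, spectral norm $\|X\|$ and
discriminant $\discr X = (\tr X)^2 - 4 \det X$. The symbol $o_K(1)$ stands for a term tending to zero uniformly on $K$.
Constants $c > 0$, and those implicit in $\lesssim$, $\asymp$ and $\calO$, may depend on the Jacobi parameters and on the
compact set under consideration.

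\section{Preliminaries}
\label{sec:prelim}
From now on the hypotheses of Theorem~\ref{thm:A} are in force.

\subsection{Stolz class}
For a compact set $Q \subset \CC$, let $\calD_1(Q)$ consist of the sequences $(x_j)$ of continuous scalar or matrix functions
on $Q$, defined for large $j$, such that
\[
	\sum_j \sup_Q \|x_{j+1} - x_j\| < \infty.
\]
Such sequences converge uniformly, and the class is closed under sums and products. If $(x_j) \in \calD_1(Q)$ is scalar and
$F$ is holomorphic near the range of $\lim_j x_j$, then $(F(x_j)) \in \calD_1(Q)$, because $F$ is locally Lipschitz. We write
$(x_j) \in \calD_1$ if $(x_j) \in \calD_1(Q)$ for every compact $Q$, and $x_j = \calO_{\calD}(t_j)$ if $(x_j/t_j) \in \calD_1$.

\subsection{Jacobi matrices}
\label{sec:jacobi}
A \emph{generalized eigenvector} at $z \in \CC$ is a sequence $(u_n : n \geq -1)$ such that
\[
	\vec{u}_{n+1} = B_n(z) \vec{u}_n, \quad n \geq 0,
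	\qquad\text{where}\quad
	\vec{u}_n = \begin{pmatrix} u_{n-1} \\ u_n \end{pmatrix}, \quad
	B_n(z) = \begin{pmatrix} 0 & 1 \\ -\frac{a_{n-1}}{a_n} & \frac{z - b_n}{a_n} \end{pmatrix}.
\]
We put $X_n = B_{n+N-1} \cdots B_{n+1} B_n$. Since $\det B_n = a_{n-1}/a_n$, the Wronskian
$a_{n-1} \det(\vec{u}_n, \vec{v}_n)$ of two generalized eigenvectors at the same point does not depend on $n$. The definition
of $\scrD_n$ and the Christoffel--Darboux formula read
\begin{equation}
	\label{eq:dets}
	\scrD_n = \det(\vec{p}_{n+N}, \vec{p}_n), \qquad
	K_{n-1}(z, z') = \frac{a_{n-1} \det\big(\vec{p}_n(z'), \vec{p}_n(z)\big)}{z - z'}.
\end{equation}

The differences $a_n/\alpha_n - a_{n-1}/\alpha_{n-1} = \hat{s}_n/\alpha_{n-1}$ are bounded. Hence $a_n = \calO(n)$ and
$\sum_n 1/a_n = \infty$. By Carleman's theorem (see \cite[Corollary 6.19]{Schmudgen}), $\mu$ is unique, and the Jacobi matrix
with diagonal $(b_n)$ and off-diagonal $(a_n)$ defines a self-adjoint operator $A$ on its maximal domain in $\ell^2(\NN_0)$.
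The \emph{Weyl function} is
\[
	m(z) = \big\langle (A - z)^{-1} \delta_0, \delta_0 \big\rangle = \int_\RR \frac{\ud \mu(x)}{x - z},
	\qquad z \notin \RR,
\]
where $\delta_0 = (1, 0, 0, \ldots)$. A non-zero square summable generalized eigenvector $u$ at $z \notin \RR$, restricted to
$\NN_0$, satisfies $(A - z) u = -u_{-1} \delta_0$. Therefore
\begin{equation}
	\label{eq:weyl}
	u_{-1} \neq 0 \qquad\text{and}\qquad m(z) = -\frac{u_0}{u_{-1}}.
\end{equation}
We also use Stieltjes inversion: if $m$ extends continuously from the upper half-plane to an open interval, then on that
interval $\ud\mu(x) = \pi^{-1} \Im m(x + \ui 0) \ud x$.

\subsection{Periodic Jacobi parameters}
The matrix $\varepsilon \frakX_0(0)$ is similar over $\RR$ to a Jordan block with eigenvalue $1$. After changing the sign of
the second basis vector if necessary, and rescaling the basis, we obtain a real matrix $T_0$ and $\sigma \in \{-1, 1\}$ with
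\[
	\varepsilon \frakX_0(0) = T_0 J T_0^{-1}, \qquad
	J = \begin{pmatrix} 1 & \sigma \\ 0 & 1 \end{pmatrix}, \qquad
	\det T_0 = \frac{1}{\alpha_{-1}}.
\]
Put $T_{k+1} = \frakB_k(0) T_k$. As $\frakX_{k+1} \frakB_k = \frakB_k \frakX_k$, for every $k \geq 0$ we have
\begin{equation}
	\label{eq:T}
	\varepsilon \frakX_k(0) = T_k J T_k^{-1}, \qquad
	T_{k+N} = \varepsilon T_k J, \qquad
	\det T_k = \frac{1}{\alpha_{k-1}}.
\end{equation}
The first column of $T_k$ has the form $(\psi_{k-1}, \psi_k)^t$, where $(\psi_k)$ is a non-zero real sequence with
$\psi_{k+N} = \varepsilon \psi_k$. The second row of $T_k^{-1}$ is then $\alpha_{k-1} (-\psi_k, \psi_{k-1})$, so that
\begin{equation}
	\label{eq:psi}
	\varepsilon \frakX_k(0) - \Id = \sigma \alpha_{k-1}
	\begin{pmatrix} -\psi_{k-1} \psi_k & \psi_{k-1}^2 \\ -\psi_k^2 & \psi_{k-1} \psi_k \end{pmatrix}.
\end{equation}
Substituting this into \eqref{eq:tau} gives
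\begin{equation}
	\label{eq:taupsi}
	\tau(z) = \sigma \sum_{k=0}^{N-1} \psi_k \big( s_k \psi_{k-1} + (z + r_k) \psi_k \big).
\end{equation}
Thus $\tau$ has degree $1$ and $\sign \tau' = \sigma$. Finally,
$\frakB_k(0)^{-1} \frakB_k'(0) = -\alpha_{k-1}^{-1} \left(\begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix}\right)$, so the
product rule and the cyclicity of the trace yield
\begin{equation}
	\label{eq:trace}
	\tr \frakX_0'(0) = \sum_{k=0}^{N-1} \tr\big( \frakX_k(0) \frakB_k(0)^{-1} \frakB_k'(0) \big)
	= -\sum_{k=0}^{N-1} \frac{[\frakX_k(0)]_{2,1}}{\alpha_{k-1}} = \varepsilon \tau'.
\end{equation}

\section{The rescaled transfer matrices}
\label{sec:rescale}
Fix $i \in \{0, 1, \ldots, N-1\}$. For $j \geq 1$ let $n_j = jN + i$ and
\[
	h_j = \sqrt{\frac{\alpha_{i-1}}{a_{n_j - 1}}}, \qquad
	Z_j = \varepsilon^j T_i \diag\big(h_j^{1/2}, h_j^{3/2}\big), \qquad
	Y_j = Z_{j+1}^{-1} X_{n_j} Z_j.
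\]
Then $(h_j) \in \calD_1$, $h_j \to 0$ and $\sum_j h_j = \infty$. The powers of $h_j$ are chosen so that
\begin{equation}
	\label{eq:detZ}
	a_{n_j - 1} \det Z_j = 1, \qquad \det Y_j = 1.
\end{equation}

\begin{proposition}
	\label{prop:Y}
	We have $q_j := \sqrt{h_j/h_{j+1}} = 1 + \calO_{\calD}(h_j^2)$ and $Y_j = \Id + h_j R_j$, where $(R_j) \in \calD_1$ and
	\[
		\lim_{j \to \infty} R_j(z) = \calR(z) := \sigma \begin{pmatrix} 0 & 1 \\ \tau(z) & 0 \end{pmatrix}.
	\]
\end{proposition}
\begin{proof}
	The definitions of $\hat{s}_n$ and $\hat{r}_n$ give the exact identity
	\[
		B_n(z) = \frakB_n(0) \bigg\{ \Id - \frac{\alpha_n}{a_n} \cdot \frac{1}{\alpha_{n-1}}
		\begin{pmatrix} \hat{s}_n & z + \hat{r}_n \\ 0 & 0 \end{pmatrix} \bigg\}.
	\]
	The quotient of $\alpha_n/a_n$ by $\alpha_{n-1}/a_{n-1}$ equals $1 - \alpha_n \hat{s}_n/(\alpha_{n-1} a_n)$. It belongs to
	$\calD_1^N$ and tends to $1$. Multiplying consecutive quotients, we see that for $i \leq k < i + N$,
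	\begin{equation}
		\label{eq:ratio}
		\bigg( \frac{\alpha_k}{h_j^2 a_{jN+k}} : j \in \NN \bigg) \text{ belongs to $\calD_1$ and tends to $1$.}
	\end{equation}
	Consequently, $T_{k+1}^{-1} B_{jN+k} T_k = \Id + h_j^2 V_{j,k}$, where $(V_{j,k} : j \in \NN) \in \calD_1$ has the limit
	\[
		V_k = -\frac{1}{\alpha_{k-1}} T_k^{-1} \begin{pmatrix} s_k & z + r_k \\ 0 & 0 \end{pmatrix} T_k,
		\qquad\text{with}\quad
		[V_k]_{2,1} = \psi_k \big( s_k \psi_{k-1} + (z + r_k) \psi_k \big).
	\]
	Multiply these $N$ factors and use $T_{i+N} = \varepsilon T_i J$. We get
	\[
		T_i^{-1} X_{n_j} T_i = \varepsilon J \big( \Id + h_j^2 W_j \big),
	\]
	where $(W_j) \in \calD_1$ tends to $V_i + \cdots + V_{i+N-1}$. Since $[V_k]_{2,1}$ is $N$-periodic in $k$, formula
	\eqref{eq:taupsi} shows that $[W_j]_{2,1} \to \sigma \tau$.

	Taking determinants gives $q_j^{-4} = \det X_{n_j} = 1 + \calO_{\calD}(h_j^2)$. The function $((1+t)^{-1/4} - 1)/t$ is
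	holomorphic at $0$, so $q_j = 1 + \calO_{\calD}(h_j^2)$ as well. Finally,
	\[
		Y_j = \begin{pmatrix} q_j & 0 \\ 0 & q_j^3 \end{pmatrix}
		\begin{pmatrix} 1 & 0 \\ 0 & h_j^{-1} \end{pmatrix}
		\big( J + h_j^2 J W_j \big)
		\begin{pmatrix} 1 & 0 \\ 0 & h_j \end{pmatrix}
		=
		\begin{pmatrix} 1 & \sigma h_j \\ h_j [W_j]_{2,1} & 1 \end{pmatrix} + \calO_{\calD}(h_j^2),
	\]
	because $[J W_j]_{2,1} = [W_j]_{2,1}$.
\end{proof}

\section{The Jost solution}
\label{sec:jost}
Let $I$ be a compact interval with non-empty interior, contained in $\Lambda_+$ or in $\Lambda_-$. Define
\begin{alignat*}{3}
	Q &= I + \ui [-1, 1], &\qquad \kappa &= \ui \sqrt{\tau} &\qquad &\text{if } I \subset \Lambda_+, \\
	Q &= I + \ui [0, 1], &\qquad \kappa &= -\sigma \sqrt{-\tau} &\qquad &\text{if } I \subset \Lambda_-.
\end{alignat*}
Since $\Re \tau(z) = \tau(\Re z)$, the radicand has positive real part on a compact neighborhood $Q'$ of $Q$. On $Q'$ the
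function $\kappa$ is holomorphic, has no zeros, and $\kappa^2 = -\tau$. In the first case $\Im \kappa > 0$. In the second case
$\kappa' = |\tau'|/(2\sqrt{-\tau})$, so $\Re \kappa' > 0$.

By Proposition~\ref{prop:Y}, $\tr R_j \to 0$ and $\discr R_j \to 4\tau$. Hence, for $j \geq j_0$ with $j_0$ large, the
eigenvalues of $R_j$ and a matrix of eigenvectors are given on $Q'$ by
\[
	\lambda_j^\pm = \frac{\tr R_j}{2} \pm \ui \kappa \sqrt{\frac{\discr R_j}{4\tau}},
	\qquad
	C_j = \sigma \begin{pmatrix} [R_j]_{1,2} & [R_j]_{1,2} \\ \lambda_j^+ - [R_j]_{1,1} & \lambda_j^- - [R_j]_{1,1} \end{pmatrix}.
\]
They are holomorphic and belong to $\calD_1(Q')$. Their limits are $\pm \ui \kappa$ and the invertible matrix
$\left(\begin{smallmatrix} 1 & 1 \\ \ui\sigma\kappa & -\ui\sigma\kappa \end{smallmatrix}\right)$. Put
$\vartheta_j = -\ui \log(1 + h_j \lambda_j^+)$. As $\det Y_j = 1$,
\[
	Y_j = C_j \diag\big( \ue^{\ui\vartheta_j}, \ue^{-\ui\vartheta_j} \big) C_j^{-1}.
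\]
We have $\vartheta_j/h_j \to \kappa$ uniformly on $Q'$, so by Cauchy's estimate
\begin{equation}
	\label{eq:phase}
	\vartheta_j/h_j = \kappa + o_Q(1), \qquad \vartheta_j'/h_j = \kappa' + o_Q(1).
\end{equation}
After increasing $j_0$, for all $j \geq j_0$ and $z \in Q$,
\begin{equation}
	\label{eq:im}
	\Im \vartheta_j(z) \asymp
	\begin{cases}
		h_j & \text{if } I \subset \Lambda_+, \\
		h_j \Im z & \text{if } I \subset \Lambda_-.
	\end{cases}
\end{equation}
The first case is immediate from \eqref{eq:phase}. In the second case, for $x \in I$ the real matrix $Y_j(x)$ has determinant
$1$ and negative discriminant, so $\vartheta_j(x)$ is real. Thus
$\Im \vartheta_j(x + \ui y) = \int_0^y \Re \vartheta_j'(x + \ui t) \ud t \asymp h_j y$. We set
\[
	\Theta_j = \sum_{k=j_0}^{j-1} \vartheta_k, \qquad H_j = \sum_{k=j_0}^{j-1} h_k.
\]

\begin{proposition}
	\label{prop:jost}
	There are generalized eigenvectors $f(z) = (f_n(z) : n \geq -1)$ at $z \in Q$, with every $f_n$ continuous on $Q$ and
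	holomorphic in its interior, such that
	\begin{equation}
		\label{eq:jost}
		Z_j^{-1} \vec{f}_{n_j} = \ue^{\ui\Theta_j}
		\bigg\{ \begin{pmatrix} 1 \\ \ui\sigma\kappa \end{pmatrix} + o_Q(1) \bigg\}.
	\end{equation}
	For $z \in Q \setminus \Lambda_-$ the sequence $f(z)$ is square summable. Moreover, on $Q$,
	\begin{equation}
		\label{eq:growth}
		\| Y_{j-1} \cdots Y_{j_0} \| \lesssim \ue^{\Im \Theta_j}.
	\end{equation}
\end{proposition}
\begin{proof}
	Let $G_j = \ue^{\ui\vartheta_j} Y_j^{-1} = C_j \diag(1, \ue^{2\ui\vartheta_j}) C_j^{-1}$. By \eqref{eq:im} the diagonal
	factor has norm $1$. Hence, for $l \geq j \geq j_0$,
	\begin{equation}
		\label{eq:prod}
		\| G_j G_{j+1} \cdots G_l \|
		\leq \|C_j\| \, \|C_l^{-1}\| \prod_{k=j}^{l-1} \|C_k^{-1} C_{k+1}\|
		\lesssim \prod_{k \geq j_0} \big(1 + c \|C_{k+1} - C_k\|\big) \lesssim 1.
	\end{equation}
	This implies \eqref{eq:growth}, since a $2 \times 2$ matrix of determinant $1$ has the same norm as its inverse.

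	The first column $w_l$ of $C_l$ is fixed by $G_l$. So the vectors $G_l w_{l+1} - w_l = G_l(w_{l+1} - w_l)$ have summable
	supremum norms on $Q$. By \eqref{eq:prod}, the limit
	\begin{equation}
		\label{eq:series}
		y_j = \lim_{l \to \infty} G_j \cdots G_{l-1} w_l
		= w_j + \sum_{l \geq j} G_j \cdots G_{l-1} \big( G_l w_{l+1} - w_l \big)
	\end{equation}
	exists uniformly on $Q$, where an empty product is $\Id$. It satisfies $y_j = G_j y_{j+1}$ and $y_j = w_j + o_Q(1)$. The
	vectors $\vec{f}_{n_j} = \ue^{\ui\Theta_j} Z_j y_j$ therefore obey \eqref{eq:jost} and
	$\vec{f}_{n_{j+1}} = X_{n_j} \vec{f}_{n_j}$. We extend them to all indices by the recurrence. This preserves continuity and
	holomorphy, because $B_n$ and $B_n^{-1}$ are polynomials in $z$.

	Let $z \in Q \setminus \Lambda_-$. By \eqref{eq:im}, $2 \Im \Theta_j(z) \geq \delta H_j$ for some $\delta > 0$. Since
	$\|Z_j\|^2 \lesssim h_j$ and $h_j = H_{j+1} - H_j$ is bounded,
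	\[
		\sum_{j \geq j_0} \big\| \vec{f}_{n_j}(z) \big\|^2 \lesssim \sum_{j \geq j_0} h_j \ue^{-\delta H_j}
		\lesssim \int_0^\infty \ue^{-\delta t} \ud t < \infty.
	\]
	The matrices $B_n(z)$ are bounded in $n$, so $f(z)$ is square summable.
\end{proof}

\section{Essential spectrum and the density}
\label{sec:measure}
By \eqref{eq:weyl} and Proposition~\ref{prop:jost},
\begin{equation}
	\label{eq:m}
	f_{-1}(z) \neq 0 \quad\text{and}\quad m(z) = -\frac{f_0(z)}{f_{-1}(z)}, \qquad z \in Q \setminus \RR.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	The degree of $\tau$ was found in \eqref{eq:taupsi}. Let $I \subset \Lambda_+$. Formula \eqref{eq:m} extends $m$
	meromorphically to the interior of $Q$. As $m(\bar{z}) = \overline{m(z)}$, the extension is real on the real axis away from
	its poles. By Stieltjes inversion, in the interior of $I$ the measure $\mu$ is carried by these poles, which do not
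	accumulate there. Since $I$ is arbitrary, the theorem follows.
\end{proof}

In the rest of the proof $I \subset \Lambda_-$. We write $\omega = \sqrt{|\tau|}$, so that $\sigma\kappa = -\omega$ on $I$, and
\[
	P_j(z) = Z_j^{-1} \vec{p}_{n_j}(z), \qquad z \in \CC.
\]
Note that $P_{j+1} = Y_j P_j$.

\begin{theorem}
	\label{thm:key}
	On $\Lambda_-$ the measure $\mu$ is purely absolutely continuous with a continuous positive density $\mu'$. Moreover,
	there is a continuous function $\phi : I \to \RR$ such that, on $I$,
	\begin{equation}
		\label{eq:key}
		P_j = \frac{1}{\sqrt{\pi \mu' \omega}}
		\begin{pmatrix} \sin \Phi_j \\ -\omega \cos \Phi_j \end{pmatrix} + o_I(1),
		\qquad \Phi_j = \Theta_j + \phi.
	\end{equation}
\end{theorem}
\begin{proof}
	On $I$ the phase $\Theta_j$ is real, and $\bar{f}$ is also a generalized eigenvector. We evaluate the Wronskian of $f$ and
	$\bar{f}$ at $n = 0$ and at $n = n_j \to \infty$. By \eqref{eq:detZ} and \eqref{eq:jost},
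	\[
		f_{-1} \bar{f}_0 - f_0 \bar{f}_{-1}
		= \det \begin{pmatrix} 1 & 1 \\ -\ui\omega & \ui\omega \end{pmatrix} = 2\ui\omega,
		\qquad\text{that is,}\qquad
		\Im\big( -\bar{f}_{-1} f_0 \big) = \omega.
	\]
	In particular, $f_{-1}$ has no zeros on $I$. By \eqref{eq:m}, $m$ extends continuously to $I$ from above, with
	$\Im m = \omega/|f_{-1}|^2$. As $I$ is arbitrary, Stieltjes inversion proves the first assertion, and
	\[
		\mu' = \frac{\omega}{\pi |f_{-1}|^2} \qquad \text{on } I.
	\]
	Next, $\omega^{-1} \Im( -\bar{f}_{-1} f_n )$ is a generalized eigenvector which equals $0$ at $n = -1$ and $1$ at $n = 0$.
	Hence it is $p_n$. Write $-\bar{f}_{-1} = |f_{-1}| \ue^{\ui\phi}$ with $\phi$ continuous on the interval $I$. Then
	\eqref{eq:jost} gives
	\[
		P_j = \frac{|f_{-1}|}{\omega} \Im \bigg\{ \ue^{\ui\Phi_j} \begin{pmatrix} 1 \\ -\ui\omega \end{pmatrix} \bigg\} + o_I(1),
	\]
	which is \eqref{eq:key}.
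\end{proof}

\section{Tur\'an determinants and asymptotics of the polynomials}
\label{sec:turan}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	In view of Theorem~\ref{thm:key}, it remains to compute the limit. By Proposition~\ref{prop:Y},
	\[
		Z_j^{-1} Z_{j+1} Y_j = \varepsilon \diag\big(q_j^{-1}, q_j^{-3}\big) Y_j
		= \varepsilon \big( \Id + h_j \calR + h_j o_I(1) \big).
	\]
	The vectors $P_j$ are bounded on $I$. Hence, by \eqref{eq:dets} and \eqref{eq:detZ},
	\[
		\scrD_{n_j} = \det Z_j \cdot \det\big( Z_j^{-1} Z_{j+1} Y_j P_j, P_j \big)
		= \frac{\varepsilon \sqrt{\alpha_{i-1}}}{a_{n_j-1}^{3/2}} \Big( \det(\calR P_j, P_j) + o_I(1) \Big).
	\]
	For $P = (P^1, P^2)^t$ we have $\det(\calR P, P) = \sigma \big( (P^2)^2 + \omega^2 (P^1)^2 \big)$. So \eqref{eq:key} yields
	\[
		\det(\calR P_j, P_j) = \frac{\sigma\omega}{\pi\mu'} + o_I(1).
	\]
	Since $a_{n_j+N-1}/a_{n_j-1} = q_j^4 \to 1$, the proof is complete.
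\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
	Choose $I \supset K$. The second row of $Z_j$ is $\varepsilon^j h_j^{1/2} \big(\psi_i, \calO(h_j)\big)$. Thus the second
	coordinate of $\vec{p}_{n_j} = Z_j P_j$ satisfies, by \eqref{eq:key},
	\[
		\sqrt[4]{a_{n_j-1}} \, p_{n_j}
		= \frac{\alpha_{i-1}^{1/4} \psi_i}{\sqrt{\pi\mu'\omega}} \, \varepsilon^j \sin \Phi_j + o_I(1).
	\]
	We may replace $a_{n_j-1}$ by $a_{n_j+N-1}$. By \eqref{eq:psi}, $\alpha_{i-1} \psi_i^2 = |[\frakX_i(0)]_{2,1}|$, so the
	amplitude is the required one up to a constant sign.

	By \eqref{eq:phase} we may assume that $j_0$ is so large that $0 < -\sigma\vartheta_k < \pi$ on $I$ for $k \geq j_0$. Define
	\begin{equation}
		\label{eq:theta}
		\theta_k = \arccos\Big( \frac{\varepsilon}{2} \tr Y_k \Big) = \arccos(\varepsilon \cos \vartheta_k) \in (0, \pi).
	\end{equation}
	Then $\theta_k = -\sigma\vartheta_k$ if $\varepsilon = 1$, and $\theta_k = \pi + \sigma\vartheta_k$ if $\varepsilon = -1$. In
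	both cases $\varepsilon \ue^{\ui\vartheta_k} = \ue^{-\ui\varepsilon\sigma\theta_k}$, whence
	\[
		\varepsilon^j \sin \Phi_j = -\varepsilon^{j_0+1} \sigma
		\sin\Big( \sum_{k=j_0}^{j-1} \theta_k - \varepsilon\sigma\phi \Big).
	\]
	It remains to take $\chi = -\varepsilon\sigma\phi$ or $\chi = \pi - \varepsilon\sigma\phi$, according to the overall sign.
\end{proof}

\begin{remark}
	Theorem~\ref{thm:C} also holds, with other $j_0$ and $\chi$, for the phases
	$\hat{\theta}_k = \arccos\big( \tr X_{n_k} / (2\sqrt{\det X_{n_k}}) \big)$, which do not refer to any rescaling. Indeed,
	$\varepsilon X_{n_k}/\sqrt{\det X_{n_k}}$ is similar to $\diag(q_k, q_k^{-1}) Y_k$, and $q_k$, $[Y_k]_{1,1}$, $[Y_k]_{2,2}$ are
	all $1 + \calO(h_k^2)$. Hence
	\[
		2 \big| \cos \hat{\theta}_k - \cos \theta_k \big|
		= |q_k - 1| \cdot \big| [Y_k]_{1,1} - q_k^{-1} [Y_k]_{2,2} \big|
		\lesssim h_k |h_{k+1} - h_k| = o(h_k^2).
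	\]
	As $\sin \theta_k \asymp h_k$, we get $|\hat{\theta}_k - \theta_k| \lesssim |h_{k+1} - h_k|$, which is summable.
\end{remark}

\section{The Christoffel--Darboux kernel}
\label{sec:kernel}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
	Since $i$ is arbitrary, it is enough to consider $n = n_j - 1$. Put $\varrho_j = \rho_{n_j-1}$. By \eqref{eq:ratio},
	$\varrho_{j+1} - \varrho_j = N h_j (1 + o(1))$, so $\varrho_j/H_j \to N$. As $H_j \to \infty$, formulas \eqref{eq:phase} and
	\eqref{eq:trace} give
	\begin{equation}
		\label{eq:speed}
		\frac{\Theta_j'}{\varrho_j} = \frac{\kappa'}{N} + o_I(1) = \pi\upsilon + o_I(1).
	\end{equation}

	The right-hand side of \eqref{eq:univ} is continuous. It therefore suffices to take any sequence $x_j \to x \in \Lambda_-$
	and to show that the kernels centered at $x_j$ converge to that right-hand side locally uniformly in $(u, v)$. Choose $I$
	with $x$ in its interior. By \eqref{eq:dets} and \eqref{eq:detZ},
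	\[
		\frac{1}{\varrho_j} K_{n_j-1}\Big( x_j + \frac{u}{\varrho_j}, x_j + \frac{v}{\varrho_j} \Big)
		= \frac{F_j(u, v)}{u - v},
		\qquad
		F_j(u, v) = \det\bigg( P_j\Big(x_j + \frac{v}{\varrho_j}\Big), P_j\Big(x_j + \frac{u}{\varrho_j}\Big) \bigg).
	\]
	For real $u$ and $v$, we use \eqref{eq:key}, the continuity of $\mu'$, $\omega$ and $\phi$, and then \eqref{eq:speed}, to get
	\begin{equation}
		\label{eq:F}
		F_j(u, v)
		= \frac{\sin\big( \Theta_j(x_j + u/\varrho_j) - \Theta_j(x_j + v/\varrho_j) \big)}{\pi\mu'(x)} + o(1)
		\longrightarrow \frac{\sin\big( (u - v) \pi\upsilon(x) \big)}{\pi\mu'(x)}.
	\end{equation}

	By \eqref{eq:growth} and \eqref{eq:im}, $\|P_j(z)\| \lesssim \exp(c \varrho_j |\Im z|)$ on $Q$. The same bound holds on the
	mirror image of $Q$, since $P_j$ has real coefficients. The entire functions $F_j$ are thus locally uniformly bounded on
	$\CC^2$. By Montel's theorem and the identity theorem, \eqref{eq:F} holds locally uniformly on $\CC^2$.

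	Finally, fix $L > 0$. The quotients $F_j(u,v)/(u-v)$ are entire and converge uniformly for $|u| = 2L$, $|v| \leq L$. By the
	maximum principle in $u$, they converge uniformly for $|u| \leq 2L$, $|v| \leq L$. Their limit is the right-hand side of
	\eqref{eq:univ}.
\end{proof}

\section{The $\ell^1$-type perturbations}
\label{sec:pert}
The same proof gives the perturbed versions of the theorems, treated in \cite[Section 9]{ST}.

\begin{theorem}
	Let $(a_n)$ and $(b_n)$ satisfy the hypotheses of Theorem~\ref{thm:A}, and let
	\[
		\tilde{a}_n = a_n (1 + \xi_n), \qquad \tilde{b}_n = b_n (1 + \zeta_n)
	\]
	be Jacobi parameters with $\sum_n \sqrt{a_n} (|\xi_n| + |\zeta_n|) < \infty$. Then the conclusions of
	Theorems~\ref{thm:A}--\ref{thm:D} hold for $(\tilde{a}_n)$ and $(\tilde{b}_n)$ with the same $\tau$, $\upsilon$ and
	$\theta_k$, except that the limit in Theorem~\ref{thm:B} is taken along a suitable subsequence.
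\end{theorem}
\begin{proof}
	A tilde marks objects built from the perturbed parameters. Since $\tilde{a}_n/a_n \to 1$, Carleman's condition persists and
	$\tilde{\rho}_n/\rho_n \to 1$. We keep $h_j$, $Z_j$, $C_j$ and $\vartheta_j$ unchanged, and put
	$\tilde{Y}_j = Z_{j+1}^{-1} \tilde{X}_{n_j} Z_j$. On compact sets,
	$\|\tilde{B}_n - B_n\| \lesssim |\xi_{n-1}| + |\xi_n| + |\zeta_n|$. Also $\|Z_{j+1}^{-1}\| \, \|Z_j\| \lesssim h_j^{-1}$. Hence
	\[
		\|\tilde{Y}_j - Y_j\| \lesssim \eta_j := \frac{1}{h_j} \sum_{n = n_j-1}^{n_{j+1}-1} \big( |\xi_n| + |\zeta_n| \big),
		\qquad\text{and}\qquad \sum_j \eta_j < \infty.
	\]
	Thus $\tilde{G}_j = \ue^{\ui\vartheta_j} \tilde{Y}_j^{-1}$ equals $G_j + \calO(\eta_j)$, and
	$\|C_j^{-1} \tilde{G}_j C_j\| \leq 1 + c\eta_j$. It follows that \eqref{eq:prod} and \eqref{eq:series} remain valid with
	$\tilde{G}_j$ in place of $G_j$. In place of \eqref{eq:detZ} we have $\tilde{a}_{n_j-1} \det Z_j \to 1$, and
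	$\det(\tilde{Y}_{j-1} \cdots \tilde{Y}_{j_0})$ is bounded. This is all that Proposition~\ref{prop:jost} and
	Sections~\ref{sec:measure}--\ref{sec:kernel} require, with one exception. The Tur\'an limit also uses
	$\tilde{Y}_j = \Id + h_j \calR + h_j o_I(1)$. This holds along any subsequence on which $\eta_j/h_j \to 0$, and such a
	subsequence exists because $\sum_j \eta_j < \infty = \sum_j h_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS}
A.~Avila, Y.~Last, and B.~Simon, \emph{Bulk universality and clock spacing of zeros for ergodic Jacobi matrices with
absolutely continuous spectrum}, Anal. PDE \textbf{3} (2010), 81--108.

\bibitem{BL}
Z.~Benzaid and D.~A. Lutz, \emph{Asymptotic representation of solutions of perturbed systems of linear difference equations},
Stud. Appl. Math. \textbf{77} (1987), 195--221.

\bibitem{ELS}
B.~Eichinger, M.~Luki\'c, and B.~Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

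\bibitem{JN}
J.~Janas and S.~Naboko, \emph{Spectral analysis of selfadjoint Jacobi matrices with periodically modulated entries},
J. Funct. Anal. \textbf{191} (2002), 318--342.

\bibitem{Kooman}
R.-J. Kooman, \emph{An asymptotic formula for solutions of linear second-order difference equations with regularly behaving
coefficients}, J. Difference Equ. Appl. \textbf{13} (2007), 1037--1049.

\bibitem{LL}
Y.~Last and M.~Luki\'c, \emph{$\ell^2$ bounded variation and absolutely continuous spectrum of Jacobi matrices},
arXiv:1702.05245.

\bibitem{LS}
Y.~Last and B.~Simon, \emph{Fine structure of the zeros of orthogonal polynomials, IV. A priori bounds and clock behavior},
Comm. Pure Appl. Math. \textbf{61} (2008), 486--538.

\bibitem{Lubinsky}
D.~S. Lubinsky, \emph{Universality limits in the bulk for arbitrary measures on compact sets}, J. Anal. Math. \textbf{106}
(2008), 373--394.

\bibitem{NS}
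S.~Naboko and S.~Simonov, \emph{Titchmarsh--Weyl formula for the spectral density of a class of Jacobi matrices in the
critical case}, arXiv:1911.10282.

\bibitem{Schmudgen}
K.~Schm\"udgen, \emph{The moment problem}, Graduate Texts in Mathematics, vol. 277, Springer, 2017.

\bibitem{Silva}
L.~O. Silva, \emph{Uniform and smooth Benzaid--Lutz type theorems and applications to Jacobi matrices},
Oper. Theory Adv. Appl. \textbf{174} (2007), 173--186.

\bibitem{STess}
G.~\'Swiderski and B.~Trojan, \emph{About essential spectra of unbounded Jacobi matrices}, arXiv:2006.07959.

\bibitem{ST}
G.~\'Swiderski and B.~Trojan, \emph{Orthogonal polynomials with periodically modulated recurrence coefficients in the Jordan
block case}, Ann. Inst. Fourier \textbf{74} (2024), no.~4, 1521--1601; arXiv:2008.07296.

\bibitem{ST2}
G.~\'Swiderski and B.~Trojan, \emph{Orthogonal polynomials with periodically modulated recurrence coefficients in the Jordan
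block case II}, arXiv:2107.11154.

\bibitem{STzeros}
G.~\'Swiderski and B.~Trojan, \emph{Asymptotic zeros' distribution of orthogonal polynomials with unbounded recurrence
coefficients}, arXiv:2311.04853.

\bibitem{Wasow}
W.~Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, New York, 1965.

\bibitem{Yafaev}
D.~R. Yafaev, \emph{Spectral theory of Jacobi operators with increasing coefficients. The critical case}, arXiv:2305.19680.

\end{thebibliography}

\end{document}
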